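\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ov}{\overline}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\hS}{\widehat S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}[2]{\boxed{#1}_{\,#2}}

\title{\textbf{\large Lattice Paths and Adapted Sequences for\\
Polyhedral Realization of Crystal Bases}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanakubo and Nakashima proved that, for a classical Lie algebra and an adapted
sequence $\iota$, the linear functions defining the polyhedral realization of
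$B(\infty)$ are given by column tableaux, and that $\iota$ satisfies the
positivity condition. We give a short, self-contained proof of both theorems.
Each column is encoded by one lattice path or by two paths which meet, and the
operators generating the linear functions flip corners of these paths.
The positivity condition then follows formally, with no estimate of indices.
\end{abstract}

\section{Introduction}

The crystal $B(\infty)$, which goes back to Lusztig \cite{L} and Kashiwara
\cite{K1}, is the combinatorial skeleton of the negative half of a quantum group.
An infinite sequence $\iota$ of indices of simple roots gives an embedding
$\Psi_\iota:B(\infty)\hookrightarrow\ZZ^\infty$ \cite{K2}. Nakashima and
Zelevinsky \cite{NZ} generated a set $\Xi_\iota$ of linear functions by applying
piecewise-linear operators $S_\nu$ to the coordinates. They showed that these
functions cut out the image of $\Psi_\iota$ if $\iota$ satisfies a
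`positivity condition'. The cyclic sequence was treated in \cite{NZ,H}.
For types A, B, C, D and every \emph{adapted} sequence, Kanakubo and Nakashima
\cite{KN} verified the condition and identified $\Xi_\iota$ with a set of column
tableaux. Their description is in turn an input to Kanakubo's comparison of
polyhedral and monomial realizations \cite{Ka}.

The proof in \cite{KN}, which is the only one we know, computes $S_\nu$ on
tableaux type by type. It then shows that every tableau is reached, by a long
case analysis of `cancelling' and `double' pairs of letters. The purpose of this
article is to prove the same statements (Theorems \ref{thm:tab}, \ref{thm:pos}
and Corollary \ref{cor}) by a much shorter argument, in three steps.
\begin{enumerate}
\item A column is the signed sum of the corners of one lattice path, or of two
paths which meet, and $S_\nu$ flips corners. This gives stability of the set of
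columns.
\item Exchanging the tails of two paths does not change this sum, so we may assume
that one path lies below the other. Then a peak can be lowered without
interference from the other path. This shows that every column is reached, by one
argument for types B, C and D.
\item Both steps are carried out in a space with variables $x_{m,j}$ for all
$m\in\ZZ$, where $\iota$ plays no role. A failure of positivity would produce a
variable $x_{0,j}$, which step 2 excludes.
\end{enumerate}
For instance, take type ${\rm A}_2$ and $\iota=(\cdots,2,1,2,1)$. The paths
down--up--up, up--down--up and up--up--down give
\[
x_{s,1},\qquad x_{s,2}-x_{s+1,1},\qquad -x_{s+1,2},
\]
where an inner valley is counted with sign $+$ and an inner peak with sign $-$.
These are the three columns of length one.

Several ingredients are borrowed. Paths with corners and flips come from the
theory of $q$-characters. Mukhin and Young \cite{MY} introduced them in types A
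and B, and already glued two spin paths in type B. Jang \cite{J} treated type C,
with an admissibility condition similar in spirit to our ordering of the two
paths, and Tong, Duan and Luo \cite{TDL} treated type D. The related tableaux
appear in \cite{Nj,NN}. The exchange of tails is the device of Lindstr\"om and
Gessel--Viennot \cite{GV}. Kanakubo \cite[\S4.2]{Ka} observed, for a variant of
$S_\nu$, that positivity follows once all functions are generated by positive
moves. We use no theorem from these papers or from \cite{KN}. The only result we
quote is Theorem \ref{thm:NZ}, and it is needed only for Corollary \ref{cor}.

Sect.~2 fixes the definitions, and Sect.~3 states the theorems. In Sect.~4 we
translate tableaux into paths and prove stability. Sect.~5 completes the proofs.

\section{Polyhedral realization and adapted sequences}

\subsection{Notations}

Let $\mathfrak g$ be simple of type ${\rm X}={\rm A}_n,{\rm B}_n,{\rm C}_n$ or
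${\rm D}_n$, with $I=\{1,\dots,n\}$ and Cartan matrix
$a_{i,j}=\langle h_i,\alpha_j\rangle$. We write $i\sim j$ if $a_{i,j}<0$.
The Dynkin diagram is the chain $1\sim2\sim\cdots\sim n$, except that in type D
the node $n$ is joined to $n-2$ instead of $n-1$. For $i\sim j$ we have
$a_{i,j}=-1$, except for $a_{n,n-1}=-2$ in type B and $a_{n-1,n}=-2$ in type C.
Put
\[
N=n+1\ \text{ in type A},\qquad N=n\ \text{ in types B, C},\qquad
N=n-1\ \text{ in type D}.
\]

\subsection{Polyhedral realization of $B(\infty)$}

Let $\iota=(\cdots,i_2,i_1)$ be a sequence in $I$ with $i_\nu\ne i_{\nu+1}$, in
which every index occurs infinitely often. Let $x_1,x_2,\dots$ be the coordinates
on the lattice $\ZZ^\infty$ of finitely supported integer sequences. Denote by
$\nu^+$ and $\nu^-$ the next and the previous position of the index $i_\nu$, with
$\nu^-=0$ if there is no previous one. Set $\beta_0=0$ and
\[
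\beta_\nu=x_\nu+\sum_{\nu<\mu<\nu^+}a_{i_\nu,i_\mu}x_\mu+x_{\nu^+},\qquad
S_\nu\varphi=
\begin{cases}
\varphi-\varphi_\nu\beta_\nu&\text{if }\varphi_\nu>0,\\
\varphi-\varphi_\nu\beta_{\nu^-}&\text{if }\varphi_\nu\le0,
\end{cases}
\]
where $\varphi=\sum_\nu\varphi_\nu x_\nu$. Let $\Xi_\iota$ be the smallest set
which contains all $x_\nu$ and is stable under all $S_\nu$. The \emph{positivity
condition} requires $\varphi_\nu\ge0$ whenever $\varphi\in\Xi_\iota$ and $\nu^-=0$.

\begin{thm}[\cite{NZ}]\label{thm:NZ}
Under the positivity condition, the image of the Kashiwara embedding $\Psi_\iota$
is $\{\mathbf a\in\ZZ^\infty\mid\varphi(\mathbf a)\ge0
\text{ for all }\varphi\in\Xi_\iota\}$.
\end{thm}

\subsection{Adapted sequences}

From now on $\iota$ is \emph{adapted}: whenever $i\sim j$, the occurrences of $i$
and $j$ in $\iota$ alternate. For $i\sim j$, put $p_{i,j}=1$ if $i$ occurs first
(reading from $i_1$) and $p_{i,j}=0$ otherwise, so that $p_{i,j}+p_{j,i}=1$.
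Define $P:I\to\ZZ_{\ge0}$ by
\[
P(1)=0,\qquad P(i)=P(j)+p_{i,j}\quad(i\sim j,\ j<i).
\]
If $\nu$ is the $m$-th occurrence of $j$, we write $x_{m,j},\beta_{m,j},S_{m,j}$
for $x_\nu,\beta_\nu,S_\nu$. Adaptedness gives
\begin{equation}\label{beta}
\beta_{m,j}=x_{m,j}+x_{m+1,j}+\sum_{i\sim j}a_{j,i}\,x_{m+p_{i,j},i}.
\end{equation}

Let $V$ be the $\QQ$-vector space with basis $x_{m,j}$ ($m\in\ZZ$, $j\in I$), and
let $V_+$ be the span of those with $m\ge1$. We call the basis vectors
\emph{variables}. Define $\beta_{m,j}\in V$ by \eqref{beta} for all $m\in\ZZ$.
If the variable $z=x_{m,j}$ has coefficient $c$ in $\varphi\in V$, put
\[
\hS_z\varphi=
\begin{cases}
\varphi-c\,\beta_{m,j}&\text{if }c>0,\\
\varphi-c\,\beta_{m-1,j}&\text{if }c\le0.
\end{cases}
\]
When $c>0$ we call $\varphi\mapsto\hS_z\varphi$ a \emph{positive move}.
Two facts are immediate from the definition.
\begin{itemize}
\item[(S1)] For $\varphi\in V_+$ and $m\ge1$ we have
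$\hS_z\varphi=S_{m,j}\varphi$, unless $m=1$ and $c<0$.
\item[(S2)] We have $\hS_z(\varphi+\psi)=\hS_z\varphi+\hS_z\psi$, unless the
coefficients of $z$ in $\varphi$ and $\psi$ are nonzero of opposite signs.
\end{itemize}

\section{Tableaux description of $\Xi_\iota$}

We recall the tableaux of \cite[Sect.~3]{KN}, using the abbreviation
\[
y_{s,j}=x_{s+P(j),j}\quad(s\in\ZZ,\ j\in I),\qquad y_{s,0}=y_{s,n+1}=0 .
\]
The alphabet $J_{\rm X}$ is $1<\cdots<n+1$ in type A, and
$1<\cdots<n<\ov n<\cdots<\ov1$ in types B and C. In type D it is the latter
alphabet with $n$ and $\ov n$ made incomparable.

\begin{defn}\label{def:box}
For $s\in\ZZ$, the \emph{boxes} are the following elements of $V$.
\begin{itemize}
\item[A.] $\bx{j}{s}=y_{s,j}-y_{s+1,j-1}$ for $1\le j\le n+1$.
\item[B.] $\bx{j}{s}=y_{s,j}-y_{s+1,j-1}$ and
$\bx{\ov j}{s}=y_{s+n-j+1,j-1}-y_{s+n-j+1,j}$ for $1\le j\le n$.
\item[C.] The boxes of type B with every $y_{s',n}$ replaced by $2y_{s',n}$,
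together with $\bx{\ov{n+1}}{s}=y_{s,n}$.
\item[D.] $\bx{j}{s}=y_{s,j}-y_{s+1,j-1}$ and
$\bx{\ov j}{s}=y_{s+n-j,j-1}-y_{s+n-j,j}$ for $1\le j\le n-2$, together with
\begin{gather*}
\bx{n-1}{s}=y_{s,n-1}+y_{s,n}-y_{s+1,n-2},\qquad
\bx{n}{s}=y_{s,n}-y_{s+1,n-1},\\
\bx{\ov{n-1}}{s}=y_{s+1,n-2}-y_{s+1,n-1}-y_{s+1,n},\qquad
\bx{\ov n}{s}=y_{s,n-1}-y_{s+1,n},\\
\bx{\ov{n+1}}{s}=y_{s,n}.
\end{gather*}
\end{itemize}
The \emph{column} with letters $j_1,\dots,j_l$ from top to bottom is
$[j_1,\dots,j_l]_s=\sum_{i=1}^l\bx{j_i}{s+l-i}$.
\end{defn}

\begin{defn}\label{def:tab}
For $k\in I$ and $s\in\ZZ$, let $\cT_{k,s}\subset V$ consist of the following
columns.
\begin{itemize}
\item If $k<N$: all $[j_1,\dots,j_k]_s$ with letters in $J_{\rm X}$ and
$j_1\ngeq j_2\ngeq\cdots\ngeq j_k$.
\item In type B, for $k=n$: all $[j_1,\dots,j_n]_s$ with $j_1<\cdots<j_n$ which
contain exactly one of $j,\ov j$ for each $j\in I$.
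\item In types C and D, for $k\ge N$: all $[\ov{n+1},j_2,\dots,j_l]_s$ with
$l\ge1$ and $\ov n\le j_2<\cdots<j_l\le\ov1$. In type D, the length $l$ must be
even if $k=n-1$ and odd if $k=n$.
\end{itemize}
Let $\Tab_{{\rm X},\iota}$ be the union of the $\cT_{k,s}$ with $k\in I$ and
$s\ge1-P(k)$. Let $\Tab^n_{{\rm X},\iota}$ be the union of those with
$1-P(k)\le s\le n$.
\end{defn}

In \cite{KN} the variables $x_{m,j}$ with $m\le0$ are set to zero. This makes no
difference, since we shall see that $\Tab_{{\rm X},\iota}\subset V_+$.

\begin{thm}\label{thm:tab}
For every adapted sequence $\iota$ we have $\Xi_\iota=\Tab_{{\rm X},\iota}$.
More precisely, if $s\ge1-P(k)$, then $\cT_{k,s}$ is the set generated from
$x_{s+P(k),k}$ by the operators $S_\nu$.
\end{thm}

\begin{thm}\label{thm:pos}
In types A, B, C and D, every adapted sequence satisfies the positivity condition.
\end{thm}

\begin{cor}\label{cor}
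The image of $\Psi_\iota$ consists of those $\mathbf a\in\ZZ^\infty$ for which
$x_{m,j}(\mathbf a)=0$ for all $m>n$, $j\in I$, and $\varphi(\mathbf a)\ge0$ for
all $\varphi\in\Tab^n_{{\rm X},\iota}$.
\end{cor}

\section{Lattice paths and stability of $\cT_{k,s}$}

\subsection{Coordinates}

Put $\pi(j)=\min(j,N)$ for $j\in I$. Thus $\pi(j)=j$, except that $\pi(n)=n-1$ in
type D. For $t=2s+\pi(j)$ we write
\[
z_j(t)=y_{s,j},\qquad b_j(t)=\beta_{s+P(j),j}.
\]
Let $i\sim j$. If $i>j$, then $\pi(i)=\pi(j)+1$ and $P(j)+p_{i,j}=P(i)$. If $i<j$,
then $\pi(i)=\pi(j)-1$ and $P(j)+p_{i,j}=P(i)+1$. Hence \eqref{beta} becomes
\begin{equation}\label{b}
b_j(t)=z_j(t)+z_j(t+2)+\sum_{i\sim j}a_{j,i}\,z_i(t+1),
\end{equation}
which no longer involves $\iota$.

For $t\equiv N\pmod2$ define $u_+(t)$ and $u_-(t)$ as follows. Both are $0$ in
type A, both are $\frac12z_n(t)$ in type B, and both are $z_n(t)$ in type C.
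In type D,
\[
(u_+(t),u_-(t))=
\begin{cases}
(z_n(t),z_{n-1}(t))&\text{if }t\equiv N\pmod4,\\
(z_{n-1}(t),z_n(t))&\text{otherwise.}
\end{cases}
\]
Put $w_0=0$, $w_j=z_j$ for $0<j<N$, and $w_N=u_++u_-$. Then \eqref{b} says that
\begin{equation}\label{b1}
b_j(t)=w_j(t)+w_j(t+2)-w_{j-1}(t+1)-w_{j+1}(t+1)\qquad(0<j<N).
\end{equation}
In types B, C, D, write $u_\epsilon(t)=\gamma z_i(t)$ with $\gamma>0$. Then
$u_{-\epsilon}(t+2)=\gamma z_i(t+2)$, and \eqref{b} says that
\begin{equation}\label{b2}
\gamma\,b_i(t)=u_\epsilon(t)+u_{-\epsilon}(t+2)-w_{N-1}(t+1).
\end{equation}
For $1\le j\le N$, the boxes of Definition \ref{def:box} take the same shape in
all types:
\begin{align}
\bx{j}{s}&=w_j(t)-w_{j-1}(t+1),&t&=2s+j,\label{box1}\\
\bx{\ov j}{s}&=w_{j-1}(t-1)-w_j(t),&t&=2s+2N+2-j.\label{box2}
\end{align}
In type D, for $t=2s+N$, we also have
\begin{equation}\label{box3}
u_\epsilon(t)-u_\epsilon(t+2)=
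\begin{cases}
\bx{n}{s}&\text{if }u_\epsilon(t)=z_n(t),\\[2pt]
\bx{\ov n}{s}&\text{if }u_\epsilon(t)=z_{n-1}(t).
\end{cases}
\end{equation}
For fixed $\epsilon$, these two cases alternate as $s$ increases.

\subsection{Paths and flips}

A \emph{path} $L$ is a sequence of integer \emph{heights} $L(0),\dots,L(N)$,
together with a sign $\epsilon\in\{+,-\}$, such that $L(0)$ is even and
$L(j)-L(j-1)=\pm1$. Step $j$ is \emph{up} or \emph{down} according to this
difference. The sign matters only in type D.

A position $j\in\{1,\dots,N\}$ is a \emph{valley} (resp.\ a \emph{peak}) if $L(j)$
is smaller (resp.\ larger) than the heights at the neighbouring positions. The
only neighbour of $N$ is $N-1$. Valleys and peaks are called \emph{corners}.
In type A we never count $N$ as a corner. Each corner has a \emph{term}:
\[
\begin{array}{c|cc}
&\text{valley}&\text{peak}\\\hline
j<N&z_j(L(j))&-z_j(L(j))\\
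j=N&u_\epsilon(L(N))&-u_{-\epsilon}(L(N))
\end{array}
\]
Let $\sigma(L)\in V$ be the sum of these terms. Distinct corners of $L$ involve
distinct variables. Comparing the two sides position by position, we get
\begin{align}
\sigma(L)&=\sum_{\text{step $j$ down}}\bigl(w_j(L(j))-w_{j-1}(L(j-1))\bigr)
-u_{-\epsilon}(L(N))\label{down}\\
&=\sum_{\text{step $j$ up}}\bigl(w_{j-1}(L(j-1))-w_j(L(j))\bigr)
+u_{\epsilon}(L(N)).\label{up}
\end{align}
To \emph{flip} a corner means to raise a valley by $2$ or to lower a peak by $2$.
For a variable $z$, let $L^z$ be obtained from $L$ by flipping the corner whose
term involves $z$. Put $L^z=L$ if there is no such corner.

\begin{lem}\label{lem:flip}
We have $\hS_z\,\sigma(L)=\sigma(L^z)$.
\end{lem}

\begin{proof}
Let $L'$ be obtained from $L$ by raising a valley at $j$ with term
$\gamma z_i(t)$. The new peak has term $-\gamma z_i(t+2)$. If $j<N$, then in
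\eqref{up} the summand $w_j(t)-w_{j+1}(t+1)$ is replaced by
$w_{j-1}(t+1)-w_j(t+2)$. If $j=N$, then $u_\epsilon(t)$ is replaced by
$w_{N-1}(t+1)-u_{-\epsilon}(t+2)$. By \eqref{b1} and \eqref{b2}, in both cases
$\sigma(L')=\sigma(L)-\gamma b_i(t)$. This proves the claim both for the valley of
$L$ and for the peak of $L'$. If $z$ does not occur in $\sigma(L)$, the claim is
trivial.
\end{proof}

\subsection{Tableaux as paths}

\begin{defn}
For $k\in I$ and $s\in\ZZ$ we define a finite set $\cC_{k,s}$ of
\emph{configurations}, each with a \emph{value} in $V$.
\begin{itemize}
\item[(C1)] In type A, a configuration is a path $L$ of sign $+$ with
$L(0)=2s+2k$ and $L(N)=2s+N$. Its value is $\sigma(L)$.
\item[(C2)] In types B, C, D with $k\ge N$, fix $\epsilon$ such that
$u_\epsilon(2s+N)$ is a multiple of $y_{s,k}$. A configuration is a path $R$ of
sign $\epsilon$ with $R(0)=2s+2N$. Its value is $2\sigma(R)$ in type B and
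$\sigma(R)$ in types C, D.
\item[(C3)] In types B, C, D with $k<N$, a configuration is a pair $(L,R)$ of
paths of opposite signs, with $L(0)=2s+2k$ and $R(0)=2s+2N$, which is
\emph{linked}. This means $L(N)=R(N)$ in types B and C, and $L(q)=R(q)$ for some
$q$ in type D. Its value is $\sigma(L)+\sigma(R)$.
\end{itemize}
\end{defn}

Let $(L,R)$ be as in (C3) and let $L(q)=R(q)$. We may \emph{exchange tails} at
$q$, that is, interchange the heights after $q$ and interchange the two signs.
The result is again in $\cC_{k,s}$, and by \eqref{up} it has the same value.
We shall also use that $L(j)-R(j)$ is even, is negative at $j=0$, and changes by
at most $2$ at each step. So it cannot become positive without passing through $0$.

\begin{prop}\label{prop:dict}
The set $\cT_{k,s}$ is the set of values of the configurations in $\cC_{k,s}$.
\end{prop}

\begin{proof}
Take a column as in Definition \ref{def:tab}. Suppose it contains $e$ of the
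letters $1,\dots,N$ and $r$ of the letters $\ov1,\dots,\ov N$.

If the column does not begin with $\ov{n+1}$, let $L$ start at $2s+2k$ and step
down exactly at those $j\le N$ which are letters of the column. If $j$ is the
$i$-th letter from the top, then $L(j)=2(s+k-i)+j$. By \eqref{box1}, the top $e$
boxes are therefore the summands of the sum in \eqref{down} for $L$.

In types B, C, D, let $R$ start at $2s+2N$ and step up exactly at those $j\le N$
for which $\ov j$ is a letter. If $\ov j$ is the $i$-th letter from the bottom,
then $R(j)=2(s+i-1)+2N+2-j$. By \eqref{box2}, the bottom $r$ boxes are the
summands of the sum in \eqref{up} for $R$. The final heights are
\[
L(N)=2(s+k-e)+N,\qquad R(N)=2(s+r)+N .
\]

(C1) Here $e=k$, the column equals $\sigma(L)$, and every path in $\cC_{k,s}$
arises.

(C3) Between the top $e$ and the bottom $r$ letters there are $d=k-e-r$ further
letters, and $L(N)-R(N)=2d$. In types B and C we have $d=0$. In type D these
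letters form either one of the two alternating words of length $d$ in $n,\ov n$.
By \eqref{box3} their boxes telescope to
\[
u_\epsilon(R(N))-u_\epsilon(L(N)),
\]
the two words corresponding to the two signs $\epsilon$. If $d=0$, either sign may
be used. Give $R$ the sign $\epsilon$ and $L$ the sign $-\epsilon$. By
\eqref{down} and \eqref{up}, the column equals $\sigma(L)+\sigma(R)$.

In types B and C we obtain in this way all the linked pairs. In type D we obtain
all the pairs with $L(N)\ge R(N)$. Such a pair is linked because $L(0)<R(0)$, and
every linked pair can be brought to this shape by at most one exchange of tails.

(C2) In type B, the condition on the letters says that $L$ and $R$ have the same
heights. The preceding computation with $d=0$ shows that the column is
$2\sigma(R)$, and every $R$ arises.

In types C and D, the letters above the bottom $r$ are either $\ov{n+1}$ alone or,
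in type D, the two letters $\ov{n+1},\ov n$. Their boxes add up to
$y_{s+r,i}=z_i(R(N))$, with $i=n$ and $i=n-1$ respectively. In type D, the parity
condition on the length says precisely that $i=k$ if and only if $r$ is even.
So in both types $z_i(R(N))=u_\epsilon(R(N))$, with $\epsilon$ as in (C2).
By \eqref{up} the column equals $\sigma(R)$, and again every $R$ arises.
\end{proof}

\subsection{Stability of $\cT_{k,s}$}

\begin{prop}\label{prop:stab}
The set $\cT_{k,s}$ is stable under $\hS_z$ for every variable $z$.
\end{prop}

\begin{proof}
For (C1) and (C2) this follows from Lemma \ref{lem:flip} and (S2), because a flip
does not move a prescribed endpoint.

Let $(L,R)$ be as in (C3), with value $\varphi$. Let $z=z_i(t)$ and $j=\pi(i)$.
We may assume that $z$ occurs in $\varphi$. Its coefficients in $\sigma(L)$ and
$\sigma(R)$ lie in $\{0,\pm\gamma\}$, where $\gamma$ depends only on $i$. As their
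sum is nonzero, they are not of opposite signs. Hence
$\hS_z\varphi=\sigma(L^z)+\sigma(R^z)$, and it remains to see that $(L^z,R^z)$ is
linked.

Only vertices at position $j$ and height $t$ are moved. So we may assume that
$L(j)=R(j)=t$, and in types B and C also that $j=N$. Suppose that $L$ and $R$
differ at every neighbour of $j$. Then either neither path has a corner at $j$,
or one has a valley and the other a peak. In the latter case the two terms cancel;
for $j=N$ this is because the paths have opposite signs. Either way $z$ does not
occur in $\varphi$, a contradiction.

Thus $L$ and $R$ agree at a neighbour of $j$. In type D this common vertex
survives the flip. In types B and C the last steps coincide, so both endpoints are
moved to the same height.
\end{proof}

\section{Proofs of Theorems \ref{thm:tab} and \ref{thm:pos}}

\subsection{Generation by positive moves}

\begin{prop}\label{prop:gen}
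The set $\cT_{k,s}$ contains $y_{s,k}$, and each of its elements is obtained from
$y_{s,k}$ by a sequence of positive moves.
\end{prop}

\begin{proof}
The \emph{size} of a configuration is the sum of all heights of its paths. We show
that the value of any configuration either equals $y_{s,k}$, or is obtained by a
positive move from the value of a configuration of smaller size. Since
$\cC_{k,s}$ is finite and nonempty, the proposition follows by induction.

Consider (C1) and (C2). If the path has a peak, lower it and apply Lemma
\ref{lem:flip}. Suppose it has none. In (C1) it consists of $k$ down steps followed
by up steps, so its value is $z_k(2s+k)=y_{s,k}$. In (C2) it has only down steps,
and its value is $y_{s,k}$ by the choice of $\epsilon$.

Now let $(L,R)$ be as in (C3). If $j$ is the first position with $L(j)>R(j)$,
exchange tails at $j-1$, and repeat. This changes neither the value nor the size,
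so we may assume that
\[
L(j)\le R(j)\quad\text{for all }j.
\]
Let $q$ be the last position where equality holds; in types B and C, $q=N$. If
$q<N$, then step $q+1$ is down for $L$ and up for $R$.

Lowering a peak at a position $j\ne q$ of one path keeps the pair linked. Let $z$
be the variable of the new valley. If $z$ does not occur in $\sigma$ of the other
path, then by Lemma \ref{lem:flip} and (S2), $\hS_z$ is a positive move from the
new value to the old one, as required.

\smallskip\noindent
\underline{Case 1. $L$ has a peak at some $j\ne q$.}
Lower it. The new valley lies strictly below $R$, so $z$ does not occur in
$\sigma(R)$.

\smallskip\noindent
\underline{Case 2. $L$ has no peak away from $q$, and $R$ has a peak at some
$j\ne q$.}
Lower this peak, obtaining $R'$. We check that $z$ does not occur in $\sigma(L)$.
If $j<q$, a corner of $L$ at $j$ is a valley with no peak before it, so its height
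is
\[
L(0)-j<R(0)-j\le R'(j).
\]
If $j>q$, we are in type D and all steps of $L$ after $q$ are down. So its only
corner after $q$ is the valley at $N$. In type D, valleys at $N$ of paths of
opposite signs involve different variables.

\smallskip\noindent
\underline{Case 3. Neither path has a peak away from $q$.}
Then $q=N$, since otherwise the up step $q+1$ of $R$ would lead to a later peak.
So each path consists of down steps followed by up steps. As $L(0)<R(0)$ and
$L(N)=R(N)$, the last step of $L$ is up.

If $R$ has only down steps, then $L(N)=2s+N$ and the valley of $L$ is at $k$.
The two terms at $N$ cancel, and the value is $z_k(2s+k)=y_{s,k}$.

Otherwise both paths have a peak at $N$, and $L(N-1)=R(N-1)$. In types B and C,
lower both peaks. The new valleys involve the same variable, and one positive move
raises both. In type D, lower only the peak of $L$. The pair remains linked at
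$N-1$, and we conclude as in Case 1.
\end{proof}

\begin{ex}
In type ${\rm B}_3$, the column $[3,\ov3]_0=z_2(4)-z_2(6)$ has $L=(4,5,6,5)$ and
$R=(6,5,4,5)$. Exchanging tails at $1$ gives $L=(4,5,4,5)$ and $R=(6,5,6,5)$,
which is the column $[2,\ov2]_0$. Case 1 lowers $L$ to $(4,3,4,5)$ and produces
$[1,\ov2]_0=z_1(3)+z_1(5)-z_2(6)$. Subtracting $b_1(3)=z_1(3)+z_1(5)-z_2(4)$
recovers the original column.
\end{ex}

\subsection{Proof of the theorems}

Let $s\ge1-P(k)$, so that $y_{s,k}=x_{s+P(k),k}\in V_+$. Let $\Xi_{k,s}\subset V_+$
be the set generated from $y_{s,k}$ by the operators $S_\nu$. By (S1), a positive
move on an element of $V_+$ is an application of some $S_\nu$. Proposition
\ref{prop:gen} therefore gives
\begin{equation}\label{incl}
y_{s,k}\in\cT_{k,s}\subset\Xi_{k,s}\subset V_+ .
\end{equation}

Suppose that $z=x_{1,j}$ has a coefficient $c<0$ in some $\varphi\in\cT_{k,s}$.
Then $\hS_z\varphi=\varphi-c\,\beta_{0,j}$ contains $x_{0,j}$ with coefficient
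$-c\neq0$. But $\hS_z\varphi\in\cT_{k,s}\subset V_+$ by Proposition
\ref{prop:stab} and \eqref{incl}, a contradiction. Hence every $x_{1,j}$ has a
nonnegative coefficient in every element of $\cT_{k,s}$.

By (S1), each $S_\nu$ now agrees on $\cT_{k,s}$ with an operator $\hS_z$, and so
preserves $\cT_{k,s}$. Thus $\Xi_{k,s}=\cT_{k,s}$. Taking the union over $k$ and
$s$ proves Theorem \ref{thm:tab}. The variables $x_\nu$ with $\nu^-=0$ are exactly
the $x_{1,j}$, so Theorem \ref{thm:pos} is proved as well. \qed

\subsection{Proof of Corollary \ref{cor}}

By Theorems \ref{thm:NZ}, \ref{thm:tab} and \ref{thm:pos}, the image of
$\Psi_\iota$ is cut out by $\Tab_{{\rm X},\iota}$. A column in $\cT_{k,s}$ with
$s>n$ involves only variables $x_{m,j}$ with $m>n$. It therefore suffices to show
that these variables vanish on the image. Since $x_{m,j}\in\Xi_\iota$, we need only
check that $-x_{m,j}\in\Tab_{{\rm X},\iota}$ for $m>n$ and $j\in I$.

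In type A, take $k=n+1-j$ and $s=m-k-P(j)$. Then $s\ge1$ because $P(j)\le j-1$,
and $[j+1,\dots,n+1]_s=-y_{s+k,j}=-x_{m,j}$ lies in $\cT_{k,s}$.

In the other types, take $s=m-N-P(j)$, so that $-x_{m,j}=-y_{s+N,j}$. If $j<N$,
this is the column $[\ov j,\dots,\ov1]_s\in\cT_{j,s}$, and $s\ge1-P(j)$. If
$j\ge N$, it is the value of the path with only up steps and a suitable sign, which
belongs to $\cC_{k,s}$ for some $k\ge N$. In types B and C we have $k=j=n$ and
$s\ge1-P(k)$. In type D we have $s\ge2-P(j)\ge1-P(k)$, because
$|P(n)-P(n-1)|\le1$. \qed

\end{document}
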